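\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Problem}[Th]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dm}{\mathrm{D}_{\mu}}
\newcommand{\Ap}{\mathrm{A}_{p}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\title[A covering argument for Sobolev maps]{A covering argument for the
Ambrosio--Reshetnyak approach to Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

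\begin{document}

\begin{abstract}
Let $\X$ be a complete metric measure space with a uniformly locally doubling
measure and a weak local $(1,p)$-Poincar\'e inequality. Tyulenev and,
independently, Oleinik have shown that a metric-valued map on $\X$ is Sobolev as
soon as its compositions with Lipschitz functions are: a common majorant for
their gradients exists automatically. We give a short elementary proof, based on
the $5B$-covering lemma in the target and on approximation of Lipschitz functions
by minima of cones. It also yields Tyulenev's quantitative theorem, without the
maximal function and with constants that depend only on $p$ and the doubling
constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map into a metric space can be studied through its compositions with
real-valued Lipschitz functions. L.~Ambrosio \cite{Amb} used this principle to
define maps of bounded variation on Euclidean domains, and Yu.~G.~Reshetnyak
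\cite{Re} used it to define Sobolev maps. Since only scalar Sobolev functions are
involved, the definition extends to maps on metric measure spaces
\cite{HKST,GT}.

It was recently discovered by A.~I.~Tyulenev \cite{T} and R.~D.~Oleinik
\cite{O2} that, for a large class of source spaces, one of the two requirements
in this definition follows from the other. The \textit{purpose} of this paper is
to prove this theorem by a direct covering argument.

\subsection{Statement of the problem}
Precise definitions are collected in Section~\ref{Sec.prelim}. Let
$p\in[1,\infty)$, let $\X=(\X,\rho,\mu)$ be a metric measure space, and let
$\Y=(\Y,\dd,\uy)$ be a complete pointed metric space. We write $\LIP_1(\Y,\uy)$
for the set of $1$-Lipschitz functions on $\Y$ that vanish at $\uy$. A Borel map
$u:\X\to\Y$ with separable image represents an element of the
\textit{Ambrosio--Reshetnyak--Sobolev class} $W^1_p(\X,\Y)$ if
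\begin{equation}
\label{eq.qual}
h\circ u\in W^1_p(\X)\quad\text{for every }h\in\LIP_1(\Y,\uy),
\end{equation}
and there is $G\in L_p(\X)$ such that
\begin{equation}
\label{eq.maj}
|D(h\circ u)|_p\le G\quad\text{$\mu$-a.e., for every }h\in\LIP_1(\Y,\uy).
\end{equation}
The least such $G$, in the $\mu$-a.e.\ sense, is denoted by $|Du|_p$. The
following question is attributed in \cite{T} to Oleinik.

\begin{Problem}
\label{Problem}
Does \eqref{eq.qual} imply \eqref{eq.maj}?
\end{Problem}

\subsection{Previous results}
The \textit{first} positive answers concerned special source spaces. Oleinik and
Tyulenev \cite{OT} treated a segment (see also V.~I.~Bakhtin \cite{Bah}),
S.~V.~Pavlov and S.~K.~Vodopyanov \cite{PV} treated homeomorphisms defined on
domains in Carnot groups, and Pavlov \cite{Pav} treated open subsets of the
plane. For \cite{Bah,Pav,PV} we rely on the accounts given in \cite{T,O2}.

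\textit{Two general solutions} followed. Tyulenev \cite{T} solved the problem for
$p>1$ and $\X$ in the class $\mathcal A_p$ of complete, uniformly locally
doubling spaces with a weak local $(1,p)$-Poincar\'e inequality. His proof is a
pointwise analysis on the source. It uses the self-improvement of the Poincar\'e
inequality, a geodesic change of metric, the Lusin--Lipschitz and
$\operatorname{Lip}$--$\operatorname{lip}$ properties, the maximal theorem, and
the Korevaar--Schoen and Haj{\l}asz descriptions of $W^1_p(\X,\Y)$.

Oleinik \cite{O2} solved it for $p\ge1$ under either of two more general
hypotheses:
\begin{itemize}
\item[(O1)] $\X$ has finite Hausdorff dimension, and every Sobolev function is
Lipschitz on each of countably many sets that cover almost all of $\X$;
\item[(O2)] $\Y$ has finite Hausdorff dimension.
\end{itemize}
His proof uses the uniformly nondegenerate charts constructed in \cite{O1}. These
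rest on modules of Weaver derivations and on the fragment-wise differentiable
structures of D.~Bate, S.~Eriksson-Bique and E.~Soultanis \cite{BES}.

\subsection{Main results and ideas}
We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L_p(\X)}$ and denote by $\Dm$ the doubling
constant of $\mu$ for radii less than $1$. If $u$ satisfies \eqref{eq.qual}, we
put
\[
\Ap[u]:=\sup\bigl\{\||D(h\circ u)|_p\|_p:\ h\in\LIP_1(\Y,\uy)\bigr\}.
\]
In both theorems below, $p\in[1,\infty)$, $\X\in\mathcal A_p$, $\Y$ is a complete
pointed metric space, and $u:\X\to\Y$ is a Borel map with separable image. The
\textit{first main result} is quantitative.

\begin{Th}
\label{Th.first}
If $u$ satisfies \eqref{eq.qual} and $\Ap[u]<\infty$, then $u\in W^1_p(\X,\Y)$
and
\begin{equation}
\label{eq.main}
\||Du|_p\|_p\le 2\,\Dm^{4/p}\Ap[u].
\end{equation}
Moreover, with $K:=4\Dm^{4/p}$, there are $h\in\LIP_1(\Y,\uy)$ and a Borel set
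$S\subset\X$ such that
\begin{equation}
\label{eq.single}
\int_{\X}|Du|_p^p\,d\mu\le 2K^p\int_S|Du|_p^p\,d\mu,
\qquad
|Du|_p\le 2K\,|D(h\circ u)|_p\quad\text{$\mu$-a.e.\ on }S.
\end{equation}
\end{Th}

The hypotheses hold for every $u\in W^1_p(\X,\Y)$. The first main theorem of
\cite{T} is \eqref{eq.single} with unspecified constants and with a local maximal
function of $|D(h\circ u)|_p$ in place of $|D(h\circ u)|_p$. It therefore follows
from \eqref{eq.single} by the Lebesgue differentiation theorem.

The \textit{second main result} is the theorem of Tyulenev and Oleinik.

\begin{Th}
\label{Th.second}
The map $u$ belongs to $W^1_p(\X,\Y)$ if and only if it satisfies
\eqref{eq.qual}.
\end{Th}

Our proof needs none of the tools listed in the previous subsection. From Sobolev
theory it uses only the basic scalar facts (S1)--(S4) of
Section~\ref{Sec.prelim}. It is built from the following ideas.
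\begin{itemize}
\item[(I.1)] It suffices to prove \eqref{eq.main} for Sobolev maps $v$ into
$\R^n$ with the maximum norm, for all $n$.
\item[(I.2)] To a ball in the target we attach the energy, over its preimage, of
the distance from $v$ to its center. For disjoint balls these energies add up to
at most $\Ap[v]^p$.
\item[(I.3)] The image of $v$ is small, in a sense that does not depend on $n$.
This lets us cover it by small balls whose total energy remains controlled when
the balls are enlarged.
\item[(I.4)] Taking the minimum of a $1$-Lipschitz function with one cone for
each ball changes it very little. Where a cone gives the minimum, the new
function is an affine function of the distance to a center, so its energy there
has already been counted in (I.3).
\end{itemize}

Several ingredients are borrowed. The finite-dimensional reduction in (I.1) is
due to Pavlov \cite{Pav} and is also used in \cite{O2}. The closed graph argument
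that accompanies it appears in \cite{PV,O2,T}. Tyulenev \cite{T} observed that a
push-forward measure has a polynomial lower bound, hence is doubling at
arbitrarily small scales, and he combined this with the $5B$-covering lemma and
bump functions in the target. The additivity in (I.2) is in the spirit of the set
functions of Vodop'yanov and Ukhlov \cite{VU}. Minima of cones go back to McShane
\cite{McS}, and Cheeger \cite{Ch} used approximation by piecewise distance
functions on the source. Our contribution is to select the balls by the energies
of (I.2) and then to apply (I.4). This gives the upper bound for the energy of
$v$ directly, so neither a pointwise lower bound for the gradient of a test
function nor a chart has to be found.

\subsection{Open problems}
We leave two questions aside.
\begin{itemize}
\item[(P1)] What is the best constant in \eqref{eq.main}? We have not tried to
optimize it.
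\item[(P2)] Can the argument be adapted to continuous maps of bounded variation,
a case raised in \cite{T}?
\end{itemize}

\section{Preliminaries}
\label{Sec.prelim}

Here we fix the notation and state the results that are used without proof.
Throughout, $p\in[1,\infty)$.

\subsection{Metric spaces and measures}
A ball $B=B_r(z)$ is open and has a prescribed center and radius, and
$cB:=B_{cr}(z)$. The \textit{$5B$-covering lemma} \cite[Section 3.3]{HKST} says
that a family of balls of uniformly bounded radii in a separable metric space has
an at most countable disjoint subfamily $\{B_j\}$ such that $\bigcup_j5B_j$
contains all balls of the family.

By $\R^n_\infty$ we denote $\R^n$ with the maximum norm $\|\cdot\|_\infty$ and
base point $0$. The Lipschitz functions on $\Y$ that vanish at $\uy$ form a
Banach space $\LIP(\Y,\uy)$, normed by the Lipschitz constant.

A \textit{metric measure space} $\X=(\X,\rho,\mu)$ is a complete separable metric
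space with a Borel regular measure that is positive and finite on balls. We write
$f_B:=\fint_Bf\,d\mu$ for the mean value of $f$ over a ball $B$, and $\chi_E$ for
the characteristic function of a set $E$.

\subsection{Sobolev functions}
Let $W^1_p(\X)$ be the space of those $f\in L_p(\X)$ that have a representative
with an upper gradient in $L_p(\X)$, and let $|Df|_p$ be the minimal $p$-weak
upper gradient \cite{BB,HKST}. For $p>1$ the definition by test plans, which is
the one adopted in \cite{T}, gives the same space and the same $|Df|_p$; see
\cite{AGS,AILP}. The following facts hold on every metric measure space.
\begin{itemize}
\item[(S1)] $W^1_p(\X)$ is a Banach space with the norm
$\|f\|_p+\||Df|_p\|_p$. We have $|D(af)|_p=|a||Df|_p$ for $a\in\R$, and
$|D(f_1+f_2)|_p\le|Df_1|_p+|Df_2|_p$. If $f_1,\dots,f_n\in W^1_p(\X)$ and
$\phi\in\LIP_1(\R^n_\infty,0)$, then $\phi(f_1,\dots,f_n)\in W^1_p(\X)$ and
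$|D(\phi(f_1,\dots,f_n))|_p\le\sum_i|Df_i|_p$.
\item[(S2)] \textit{Locality.} If $f_1,f_2\in W^1_p(\X)$ and $f_1-f_2$ is
constant on a Borel set $E$, then $|Df_1|_p=|Df_2|_p$ a.e.\ on $E$.
\item[(S3)] \textit{Lower semicontinuity.} If $f_k,f\in W^1_p(\X)$, $f_k\to f$ in
$L_p(\X)$, $|Df_k|_p\le G_k$, and $G_k\to G$ weakly in $L_p(\X)$, then
$|Df|_p\le G$ a.e.
\item[(S4)] \textit{Density in energy.} For each $f\in W^1_p(\X)$ there are
Lipschitz functions $f_k$ such that $f_k\to f$ and
$\operatorname{lip}_af_k\to|Df|_p$ in $L_p(\X)$. Here
$\operatorname{lip}_af(x)$ is the limit, as $r\to0$, of the Lipschitz constant of
$f|_{B_r(x)}$.
\end{itemize}
For (S1)--(S3) see \cite[Chapters 1 and 2]{BB} or \cite[Chapters 6 and 7]{HKST}.
Fact (S3) is often stated for strongly convergent $G_k$; the form above follows
by Mazur's lemma. For (S4) see \cite{AGS} when $p>1$ and \cite[Theorem 1.1]{EB}
in general.

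\subsection{Admissible metric measure spaces}
We write $\X\in\mathcal A_p$ if there are constants $\Dm\ge1$ and $c,\lambda>0$
such that, for all $x\in\X$, $r\in(0,1)$ and all Lipschitz $f:\X\to\R$,
\[
\mu(B_{2r}(x))\le\Dm\,\mu(B_r(x)),\qquad
\fint_{B_r(x)}|f-f_{B_r(x)}|\,d\mu
\le cr\Bigl(\fint_{B_{\lambda r}(x)}(\operatorname{lip}_af)^p\,d\mu\Bigr)^{1/p}.
\]
In \cite{T} such inequalities are required on every bounded range of radii, and
with the quantity $\varliminf_{t\to0}t^{-1}\operatorname{diam}f(B_t(\cdot))
\le2\operatorname{lip}_af$ on the right. Thus all spaces considered there belong
to our class $\mathcal A_p$.

If $\X\in\mathcal A_p$, then the Lebesgue differentiation theorem holds on $\X$
\cite[Section 3.4]{HKST}. Also, passing to the limit by means of (S4), we get
\begin{equation}
\label{eq.PI}
\fint_{B_r(x)}|f-f_{B_r(x)}|\,d\mu
\le cr\Bigl(\fint_{B_{\lambda r}(x)}|Df|_p^p\,d\mu\Bigr)^{1/p}
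\end{equation}
for all $f\in W^1_p(\X)$, $x\in\X$ and $r\in(0,1)$. This is our only use of (S4).

\section{Thin images of Sobolev maps}

The doubling condition and the Poincar\'e inequality enter the proof only through
the following property.

\begin{Def}
\label{Def.thin}
Let $s>0$. A Borel map $v$ from $\X$ to a metric space $\Z$ is
\textit{$s$-thin} if there is a finite Borel measure $\nu$ on $\Z$ such that
\begin{equation}
\label{eq.thin}
\varlimsup_{r\to0}r^{-s}\nu\bigl(B_r(v(x))\bigr)=+\infty
\quad\text{for $\mu$-a.e.\ }x\in\X.
\end{equation}
\end{Def}

\begin{Lm}
\label{Lm.thin}
Let $\X\in\mathcal A_p$ and $s>\log_2\Dm$. Every Borel map
$v:\X\to\R^n_\infty$ whose coordinates $v_1,\dots,v_n$ belong to $W^1_p(\X)$ is
$s$-thin.
\end{Lm}

\begin{proof}
Fix $x_0\in\X$. The function
$w:=\sum_{k\ge1}2^{-k}\mu(B_k(x_0))^{-1}\chi_{B_k(x_0)}$ is integrable and has a
positive infimum on every ball. We put $\nu(E):=\int_{v^{-1}(E)}w\,d\mu$.

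For $\mu$-a.e.\ $x$ we have $v_{B_r(x)}\to v(x)$ as $r\to0$, while the mean
values of $|Dv_i|_p^p$ over $B_r(x)$ stay bounded. Fix such an $x$ and write
$B_r:=B_r(x)$. By \eqref{eq.PI} there is $M>0$ such that, for all small $r$,
\[
\fint_{B_r}\|v-v_{B_r}\|_\infty\,d\mu\le Mr,
\quad\text{and hence}\quad
\|v_{B_{r/2}}-v_{B_r}\|_\infty\le\Dm Mr.
\]
Summing the second inequality over the radii $r,r/2,r/4,\dots$ gives
$\|v(x)-v_{B_r}\|_\infty\le2\Dm Mr$. Consequently,
\[
\fint_{B_r}\|v-v(x)\|_\infty\,d\mu\le Lr,\qquad L:=(1+2\Dm)M.
\]
By Chebyshev's inequality, $v$ maps at least half of $B_r$, in measure, into
$B_{2Lr}(v(x))$. For $r=2^{-k}$ with large $k$ this yields
\[
\nu\bigl(B_{2L2^{-k}}(v(x))\bigr)
\ge\tfrac12\,\mu(B_{2^{-k}})\inf_{B_1}w
\ge\tfrac12\,\Dm^{-k}\mu(B_1)\inf_{B_1}w.
\]
Since $2^s>\Dm$, we obtain \eqref{eq.thin}.
\end{proof}

\section{Tracking energies by distance functions}

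The next estimate is the core of the paper. It holds on an arbitrary metric
measure space $\X$.

\begin{Th}
\label{Th.key}
Let $\Z=(\Z,\dd,\uz)$ be a complete separable pointed metric space. If
$v\in W^1_p(\X,\Z)$ is $s$-thin, then
\[
\||Dv|_p\|_p\le2\cdot15^{s/p}\Ap[v].
\]
\end{Th}

\begin{proof}
For a Lipschitz function $h$ on $\Z$ we write
$g[h]:=|D((h-h(\uz))\circ v)|_p$. If $h$ is $1$-Lipschitz, then
$g[h]\le|Dv|_p$ a.e.\ and $\|g[h]\|_p\le\Ap[v]$. By (S2),
\begin{equation}
\label{eq.local}
g[h]=g[h']\ \text{ a.e.\ on }v^{-1}(E)
\quad\text{if $h-h'$ is constant on a Borel set }E\subset\Z.
\end{equation}
Let $\nu$ be as in Definition~\ref{Def.thin}. For $z\in\Z$ and $r>0$ we put
\[
g_z:=g[\dd(z,\cdot)],\qquad
\sigma(z,r):=\int_{v^{-1}(B_r(z))}g_z^p\,d\mu+\nu(B_r(z)).
\]

\textit{Step 1. Disjoint balls.} Let the balls $B_j=B_{r_j}(z_j)$,
$1\le j\le N$, be disjoint. The function $h:=\max_j(r_j-\dd(z_j,\cdot))_+$ is
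$1$-Lipschitz and equals $r_j-\dd(z_j,\cdot)$ on $B_j$. By \eqref{eq.local} we
have $g[h]=g_{z_j}$ a.e.\ on $v^{-1}(B_j)$. Hence
\begin{equation}
\label{eq.pack}
\sum_{j=1}^N\sigma(z_j,r_j)\le\Ap[v]^p+\nu(\Z)=:Q.
\end{equation}

\textit{Step 2. The covering.} Let $H$ be the set of all $z\in\Z$ with
$\varlimsup_{r\to0}r^{-s}\nu(B_r(z))=+\infty$. For each $z\in H$ there are
arbitrarily small $r>0$ such that
\begin{equation}
\label{eq.good}
\sigma(z,15r)\le15^s\sigma(z,r).
\end{equation}
Indeed, otherwise $\theta(r):=r^{-s}\sigma(z,r)$ satisfies
$\theta(r)\le\theta(15r)$ for all $r$ less than some $r_0>0$. Iterating until the
radius is at least $r_0$, and using $\sigma\le Q$, we get
$\theta(r)\le r_0^{-s}Q$ for all $r<r_0$. This contradicts $z\in H$.

Fix $k\in\N$. We apply the $5B$-covering lemma to the balls $B_r(z)$ with
$z\in H$ and $r<1/k$ that satisfy \eqref{eq.good}. It selects disjoint balls
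$B_j=B_{r_j}(z_j)$ with $H\subset\bigcup_j5B_j$. Since $v(x)\in H$ for a.e.\ $x$,
there is a finite $N$ such that
\[
\int_{E_k}|Dv|_p^p\,d\mu\le\frac1k,\qquad\text{where }
E_k:=\X\setminus v^{-1}\Bigl(\bigcup_{j=1}^N5B_j\Bigr).
\]
We define
\[
G_k:=\max\Bigl\{\chi_{E_k}|Dv|_p,\
\max_{1\le j\le N}\chi_{v^{-1}(15B_j)}\,g_{z_j}\Bigr\}.
\]
Then $0\le G_k\le|Dv|_p$ a.e., and \eqref{eq.good} and \eqref{eq.pack} give
\begin{equation}
\label{eq.Gk}
\|G_k\|_p^p\le\frac1k+\sum_{j=1}^N\sigma(z_j,15r_j)\le\frac1k+15^sQ.
\end{equation}

\textit{Step 3. The cones.} We keep $k$ and the balls of Step 2. Given
$h\in\LIP_1(\Z,\uz)$, we put
\[
\varphi_j:=h(z_j)+2\dd(z_j,\cdot)-15r_j,\qquad
h_k:=\min\{h,\varphi_1,\dots,\varphi_N\}.
\]
Since $h$ is $1$-Lipschitz,
\[
\dd(z_j,\cdot)-15r_j\le\varphi_j-h\le3\dd(z_j,\cdot)-15r_j.
\]
Thus $\varphi_j<h$ on $5B_j$, and $\varphi_j\ge h$ outside $15B_j$. Moreover,
$h_k$ is $2$-Lipschitz and $h-15/k\le h_k\le h$.

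The space $\Z$ is the union of the Borel sets $\{h_k=h\}$ and
$\{h_k=\varphi_j<h\}$, $1\le j\le N$. We apply \eqref{eq.local} to each of them.
The set $\{h_k=h\}$ misses $5B_1,\dots,5B_N$. So its preimage lies in $E_k$, and
$g[h_k]=g[h]\le|Dv|_p\le G_k$ a.e.\ on this preimage. The set
$\{h_k=\varphi_j<h\}$ lies in $15B_j$, so $g[h_k]=2g_{z_j}\le2G_k$ a.e.\ on its
preimage. Altogether,
\begin{equation}
\label{eq.hk}
g[h_k]\le2G_k\quad\text{a.e.\ on }\X.
\end{equation}

\textit{Step 4. The limit.} Since $0\le G_k\le|Dv|_p$, a subsequence of $\{G_k\}$
converges weakly in $L_p(\X)$ to some $G$. This follows from reflexivity if
$p>1$, and from the Dunford--Pettis theorem if $p=1$. The functions $G_k$ were
defined without reference to $h$, so $G$ does not depend on $h$. By
\eqref{eq.Gk}, $\|G\|_p^p\le15^sQ$.

For each $h\in\LIP_1(\Z,\uz)$, the functions $(h_k-h_k(\uz))\circ v$ converge
pointwise to $h\circ v$ and are dominated by $2\dd(v,\uz)\in L_p(\X)$. Hence they
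converge in $L_p(\X)$, and \eqref{eq.hk} and (S3) give $g[h]\le2G$ a.e. By the
minimality of $|Dv|_p$ we conclude that $|Dv|_p\le2G$ a.e. Therefore
\[
\||Dv|_p\|_p^p\le2^p\,15^s\bigl(\Ap[v]^p+\nu(\Z)\bigr).
\]
Condition \eqref{eq.thin} is preserved when $\nu$ is replaced by
$\varepsilon\nu$ with $\varepsilon>0$. Letting $\varepsilon\to0$ finishes the
proof.
\end{proof}

\section{Proof of the first main result}
\label{Sec.first}

\begin{proof}[Proof of Theorem \ref{Th.first}]
Condition \eqref{eq.qual} with $h=\dd(\cdot,\uy)$ shows that
$\dd(u,\uy)\in L_p(\X)$, that is, $u\in L_p(\X,\Y)$. For a finite nonempty set
$F\subset\LIP_1(\Y,\uy)$ we put $G_F:=\max_{h\in F}|D(h\circ u)|_p$.

\textit{Step 1. Finitely many test functions.} Let $F=\{h_1,\dots,h_n\}$. The map
$\Phi:=(h_1,\dots,h_n)$ from $\Y$ to $\R^n_\infty$ is $1$-Lipschitz and
$\Phi(\uy)=0$. By (S1), $v:=\Phi\circ u$ belongs to $W^1_p(\X,\R^n_\infty)$. We
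have $\Ap[v]\le\Ap[u]$, because $\phi\circ\Phi\in\LIP_1(\Y,\uy)$ for every
$\phi\in\LIP_1(\R^n_\infty,0)$. We also have $G_F\le|Dv|_p$, because the
coordinate functions are $1$-Lipschitz. By Lemma~\ref{Lm.thin} and
Theorem~\ref{Th.key},
\[
\|G_F\|_p\le2\cdot15^{s/p}\Ap[u]\quad\text{for every }s>\log_2\Dm.
\]
Since $15^{\log_2\Dm}\le\Dm^4$, it follows that
$M:=\sup_F\|G_F\|_p\le2\Dm^{4/p}\Ap[u]$.

\textit{Step 2. The majorant.} As $G_F$ increases with $F$, we can choose
$F_1\subset F_2\subset\cdots$ with $\|G_{F_k}\|_p\to M$. Put
$G:=\sup_kG_{F_k}$. For each $h\in\LIP_1(\Y,\uy)$, monotone convergence gives
\[
\bigl\|\max\{G,|D(h\circ u)|_p\}\bigr\|_p
=\lim_{k\to\infty}\|G_{F_k\cup\{h\}}\|_p\le M=\|G\|_p<\infty.
\]
Hence $|D(h\circ u)|_p\le G$ a.e. This proves that $u\in W^1_p(\X,\Y)$ and that
\eqref{eq.main} holds.

\textit{Step 3. A single test function.} This step is not needed for
Theorem~\ref{Th.second}. Choose $h\in\LIP_1(\Y,\uy)$ such that
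$g:=|D(h\circ u)|_p$ satisfies $\|g\|_p\ge\Ap[u]/2$. Using Borel representatives,
put $S:=\{|Du|_p\le2Kg\}$ and $I:=\int_{\X}|Du|_p^p\,d\mu$. We have
$g\le|Du|_p$ a.e.\ on $S$, and $g\le(2K)^{-1}|Du|_p$ outside $S$. Hence
\eqref{eq.main} gives
\[
K^{-p}I\le\int_{\X}g^p\,d\mu\le\int_S|Du|_p^p\,d\mu+(2K)^{-p}I.
\]
Since $2^{-p}\le1/2$, this implies \eqref{eq.single}.
\end{proof}

\section{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{Th.second}]
The necessity of \eqref{eq.qual} is part of the definition. Conversely, if
\eqref{eq.qual} holds, then $Th:=h\circ u$ defines a linear operator between the
Banach spaces $\LIP(\Y,\uy)$ and $W^1_p(\X)$. In particular
$\dd(u,\uy)\in L_p(\X)$. The inequality
\[
|Th|\le\|h\|_{\LIP(\Y,\uy)}\,\dd(u,\uy)
\]
shows that $T$ is continuous as an operator into $L_p(\X)$. So its graph in
$\LIP(\Y,\uy)\times W^1_p(\X)$ is closed. By the closed graph theorem
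$\Ap[u]<\infty$, and Theorem~\ref{Th.first} gives $u\in W^1_p(\X,\Y)$.
\end{proof}

\begin{Remark}
The same proof works when $\X\in\mathcal A_p$ is replaced by (O1) or (O2).
Admissibility was used only to show that the maps $v=\Phi\circ u$ of
Section~\ref{Sec.first} are $s$-thin, with $s$ independent of $\Phi$. Let $s$
exceed the Hausdorff dimension of $\X$ in case (O1), and that of $\Y$ in case
(O2). Lipschitz maps preserve $\mathcal H^s$-null sets, so in both cases $v$
sends almost all of $\X$ into a set $P$ with $\mathcal H^s(P)=0$. For each
$k\in\N$, cover $P$ by balls $B_{r_{k,j}}(z_{k,j})$ with
$\sum_jr_{k,j}^s\le4^{-k}$, and consider the finite measure
\[
\nu:=\sum_{k,j}2^kr_{k,j}^s\,\delta_{z_{k,j}}.
\]
For every $z\in P$ and every $k$ there is a radius $r=r_{k,j}\le4^{-k/s}$ with
$\nu(B_r(z))\ge2^kr^s$. Thus $v$ is $s$-thin. We obtain Theorem~\ref{Th.second},
together with \eqref{eq.main} with the constant $2\cdot15^{s/p}$. This recovers
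\cite[Theorem 1.1]{O2} in the setting of Section~\ref{Sec.prelim}. That theorem
is stated for homogeneous Sobolev classes on locally complete spaces with locally
finite measures, a framework we do not treat.
\end{Remark}

\end{document}
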